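\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\title[Ortho-symplectic Schur-Weyl duality by counting]{Schur-Weyl duality for the ortho-symplectic Lie superalgebra by counting invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
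We give a short proof of the Schur-Weyl duality of Ehrig and Stroppel between the Brauer algebra and $\osp(V)$. It is a dimension count which uses only the action of explicit elements of $\osp(V)$ on basis tensors.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the endomorphisms of $V^{\otimes d}$ as a module for the ortho-symplectic Lie superalgebra $\osp(V)$ by an elementary induction. Throughout, $V$ is a complex superspace with a non-degenerate supersymmetric bilinear form. Its superdimension $\sdim V$ is $2m|2n$ or $2m+1|2n$, and $\delta=\dim V_0-\dim V_1$. The result we reprove is due to Ehrig and Stroppel \cite[Theorem A]{ES}.

\begin{maintheorem}\label{thm:A}
Suppose that either
\begin{itemize}
\item $\sdim V\neq 2m|0$ and $d\leq m+n$, or
\item $\sdim V=2m|0$, $m>0$ and $d<m$.
\end{itemize}
Then the action of the Brauer algebra on tensor space is an algebra isomorphism
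\[
\Psi:\ \Br_d(\delta)\longrightarrow\End_{\osp(V)}(V^{\otimes d}).
\]
\end{maintheorem}

For $m=0$ or $n=0$ this is essentially classical \cite{Brauer}. The homomorphism $\Psi$ exists for all $d$, see \cite{BSR}, \cite{Deligne}. The difficulty is its surjectivity, since $V^{\otimes d}$ need not be completely reducible.

The proof in \cite{ES} restricts to $\mathfrak{gl}(m|n)$. It expands an endomorphism in oriented diagrams by means of the mixed Schur-Weyl duality of \cite{BS}, which rests on \cite{Sergeev1} and \cite{BR}, and then compares coefficients case by case. A second route starts from the first fundamental theorem for the supergroup, see \cite{Sergeev2}. This is reduced to the general linear supergroup by supergeometry in \cite{LZ1} and \cite{DLZ}. One then needs the additional invariants of the Lie superalgebra, which are described in \cite{LZ3} using super Pfaffians. Coulembier \cite{C2} obtains many cases of the fundamental theorems from Ringel duality for Brauer algebras.

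We do not expand an endomorphism in diagrams at all. Instead we bound the dimension of the space $I_d(V)$ of $\osp(V)$-invariant linear forms on $V^{\otimes 2d}$. The key step is the following.

\begin{maintheorem}\label{thm:B}
Let $1\leq d\leq m+n$ and $\sdim V\neq 2|0$. Let $a,\bar a\in V$ be homogeneous isotropic vectors with $\langle a,\bar a\rangle=\pm1$, and let $V'$ be their orthogonal complement. Then
\[
\dim I_d(V)\leq(2d-1)\dim I_{d-1}(V').
\]
\end{maintheorem}

The idea is that $a$ generates $V$, so an invariant form is determined by its values on tensors starting with $a$. Root vectors which kill $a$ then remove all further occurrences of $a$. A single $\bar a$ remains, and it has $2d-1$ possible positions. Iterating the inequality bounds $\dim I_d(V)$ by the number of Brauer diagrams, and Theorem~\ref{thm:A} follows because $\Psi$ is easily seen to be injective.

The only result we quote is the formal one that provides the map $\Psi$. We use no Schur-Weyl duality for $\mathfrak{gl}$, no classical invariant theory, no supergroups and no representation theory of Brauer algebras. The proof of Theorem~\ref{thm:B} treats even and odd $a$, and both parities of $\dim V_0$, at the same time, and the signs in its inductive step never have to be computed. Like \cite{ES}, it does not reach the optimal range of $d$. That range was found by Y.~Zhang \cite[Theorem 5.14]{Zhang}, building on \cite{LZ1}, \cite{LZ2}, \cite{LZ3}; see also \cite{C1}.

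Several ingredients are borrowed. The passage from endomorphisms to multilinear forms goes back to \cite{Brauer}. Giving different strands different labels is a standard device. It is used in \cite[Section 5]{ES}, as is testing equivariance against single root vectors, and this is the closest earlier argument. Our relation \eqref{eq:key} has the shape of Wick's recursion for Gaussian moments and of the recursions in Weingarten calculus \cite{CM}. The contribution here is Theorem~\ref{thm:B}, which lets these devices replace the general linear theory altogether.

\section{The Lie superalgebra}

We write $|v|\in\{0,1\}$ for the parity of a homogeneous element. The form on $V$ satisfies $\langle V_0,V_1\rangle=0$ and $\langle v,w\rangle=(-1)^{|v||w|}\langle w,v\rangle$.

\begin{definition}
The Lie superalgebra $\osp(V)$ is spanned by the homogeneous $X\in\End_\mC(V)$ such that
\begin{equation}\label{eq:osp}
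\langle Xv,w\rangle+(-1)^{|X||v|}\langle v,Xw\rangle=0
\end{equation}
for all homogeneous $v,w\in V$. It acts on tensor products by the rule
\[
X(x\otimes y)=Xx\otimes y+(-1)^{|X||x|}x\otimes Xy.
\]
The algebra $\End_{\osp(V)}(V^{\otimes d})$ is spanned by the homogeneous linear maps $f$ with $fX=(-1)^{|f||X|}Xf$ for all homogeneous $X\in\osp(V)$.
\end{definition}

Choose a homogeneous basis of $V$ with an involution $a\mapsto\bar a$ such that
\[
\langle a,\bar a\rangle=\pm1,\qquad \langle a,b\rangle=0\ \text{ for }b\neq\bar a,
\]
and such that the involution has at most one fixed point. We call the basis vectors \emph{letters}, and the sets $\{a,\bar a\}$ with $a\neq\bar a$ \emph{pairs}. There are $m$ even pairs and $n$ odd pairs. If $\dim V_0$ is odd there is one more even letter, which belongs to no pair. A \emph{word} is a tensor product of letters, so the words of length $k$ form a basis of $V^{\otimes k}$.

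For letters $a,b$ define an endomorphism of $V$ of parity $|a|+|b|$ by
\[
X_{a,b}(v)=\langle\bar b,v\rangle\,a-(-1)^{|a||b|}\langle a,v\rangle\,\bar b .
\]

\begin{lemma}\label{lem:X}
Each $X_{a,b}$ lies in $\osp(V)$. Moreover:
\begin{enumerate}
\item If $b\neq\bar a$, then $X_{a,b}$ sends $b\mapsto\pm a$ and $\bar a\mapsto\pm\bar b$, and kills all other letters.
\item If $a\neq\bar a$, then the eigenvalues of $X_{a,a}$ on $a$ and on $\bar a$ are opposite.
\item If $a$ is odd, then $X_{\bar a,a}(a)=\pm2\bar a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=X_{a,b}$ and $\varepsilon=(-1)^{|a||b|}$. Let $c\in\{a,\bar b\}$. Since $\langle v,c\rangle$ vanishes unless $|v|=|c|$, we have $(-1)^{|X||v|}\langle v,c\rangle=\varepsilon\langle c,v\rangle$. Hence
\[
(-1)^{|X||v|}\langle v,Xw\rangle
=\varepsilon\langle a,v\rangle\langle\bar b,w\rangle-\langle\bar b,v\rangle\langle a,w\rangle
=-\langle Xv,w\rangle,
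\]
which is \eqref{eq:osp}. Statements (1)--(3) are read off from the definition. In (2) the eigenvalues are $\langle\bar a,a\rangle$ and $-(-1)^{|a|}\langle a,\bar a\rangle=-\langle\bar a,a\rangle$.
\end{proof}

\section{The Brauer algebra}

\begin{definition}
A \emph{Brauer diagram} joins $d$ bottom vertices and $d$ top vertices, two at a time, by $d$ strands. The \emph{Brauer algebra} $\Br_d(\delta)$ has these diagrams as a basis. They are multiplied by stacking, and each closed loop is replaced by a factor $\delta$.
\end{definition}

Thus $\dim\Br_d(\delta)=(2d-1)!!=1\cdot3\cdots(2d-1)$, read as $1$ for $d=0$. As usual, $s_i$ denotes the crossing and $e_i$ the cup-cap diagram at positions $i,i+1$. Every diagram has the form
\begin{equation}\label{eq:normal}
\pi\,e_1e_3\cdots e_{2k-1}\,\pi'
\end{equation}
with $k\geq0$ and permutation diagrams $\pi,\pi'$.

We recall how the algebra acts, see \cite[\S9]{Deligne}. Let $V$ be an object of a $\mC$-linear symmetric monoidal category with unit $\mathbf 1$, $\End(\mathbf 1)=\mC$, and symmetry $\sigma$. Suppose that $\ev:V\otimes V\to\mathbf 1$ and $\coev:\mathbf 1\to V\otimes V$ satisfy
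\begin{equation}\label{eq:dual}
\begin{gathered}
(\ev\otimes\id)(\id\otimes\coev)=\id=(\id\otimes\ev)(\coev\otimes\id),\\
\ev\circ\sigma=\ev,\qquad \ev\circ\coev=\delta.
\end{gathered}
\end{equation}
Then there is an algebra homomorphism $\Br_d(\delta)\to\End(V^{\otimes d})$ under which $s_i$ and $e_i$ act on the factors $i,i+1$ by $\sigma$ and $\coev\circ\ev$.

We apply this to $\osp(V)$-supermodules and even morphisms, with
\begin{gather*}
\sigma(v\otimes w)=(-1)^{|v||w|}w\otimes v,\qquad \ev(v\otimes w)=\langle v,w\rangle,\\
\coev(1)=\sum_{a}\langle a,\bar a\rangle\,\bar a\otimes a,
\end{gather*}
where $a$ runs over the letters. The map $\ev$ is equivariant by \eqref{eq:osp}. So is $\coev$, because the module isomorphism $V\otimes V\to\End_\mC(V)$, $v\otimes w\mapsto v\langle w,-\rangle$, takes $\coev(1)$ to the identity. The first line of \eqref{eq:dual} follows from $\langle a,\bar a\rangle^2=1$. The second follows from supersymmetry and $\sum_a\langle a,\bar a\rangle\langle\bar a,a\rangle=\sum_a(-1)^{|a|}=\delta$. This defines
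\[
\Psi:\ \Br_d(\delta)\longrightarrow\End_{\osp(V)}(V^{\otimes d}).
\]
In \cite{ES} the same operators are written as a right action. This makes no difference, since turning diagrams upside down is an anti-automorphism fixing all $s_i$ and $e_i$.

\begin{proposition}\label{prop:inj}
If $d\leq m+n$, then $\Psi$ is injective.
\end{proposition}

\begin{proof}
Let $D$ be a diagram. Label its bottom vertices by a word $x$ and its top vertices by a word $y$. Call the labelling \emph{consistent} if each strand joining the two rows has equal letters at its ends, and each other strand has letters of the form $a,\bar a$ at its ends. The coefficient of $y$ in $\Psi(D)x$ is $\pm1$ if the labelling is consistent, and $0$ otherwise. This is clear for $e_1e_3\cdots e_{2k-1}$. It follows in general from \eqref{eq:normal}, because permutation diagrams permute the letters of a word up to sign.

As $d\leq m+n$, each $D$ has a consistent labelling $(x_D,y_D)$ which uses a different pair for each strand. Two vertices then carry letters from the same pair only if they are joined in $D$. So this labelling is consistent for no other diagram. Hence the coefficient of $y_D$ in $\Psi(\sum_E\gamma_EE)x_D$ is $\pm\gamma_D$, and the claim follows.
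\end{proof}

\section{Invariant forms}

\begin{definition}
Let $I_d(V)$ be the space of linear maps $F:V^{\otimes2d}\to\mC$ such that $F(Xt)=0$ for all $X\in\osp(V)$ and $t\in V^{\otimes2d}$. A word is \emph{balanced} if, for each pair $\{a,\bar a\}$, it contains $a$ and $\bar a$ equally often.
\end{definition}

\begin{lemma}\label{lem:balanced}
Every $F\in I_d(V)$ vanishes on the words which are not balanced.
\end{lemma}

\begin{proof}
Suppose that $w$ contains $a$ exactly $k$ times and $\bar a$ exactly $l\neq k$ times. The element $X_{a,a}$ is even, so Lemma~\ref{lem:X}(1),(2) give $X_{a,a}w=\pm(k-l)w$. Hence $F(w)=0$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $d\geq1$ and $\sdim V\neq2|0$, and let $\{a,\bar a\}$ be a pair. If $F\in I_d(V)$ vanishes on all words starting with $a$, then $F=0$.
\end{lemma}

\begin{proof}
Let $U$ be the space of all $v\in V$ with $F(v\otimes y)=0$ for every $y\in V^{\otimes(2d-1)}$. If a letter $b$ lies in $U$ and $X\in\osp(V)$ is homogeneous, then $Xb\in U$, because
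\[
F(Xb\otimes y)=\pm F(b\otimes Xy)=0 .
\]
Taking $X=X_{c,b}$ shows that $U$ then contains every letter $c\neq\bar b$. Since $a\in U$, all letters other than $\bar a$ lie in $U$. If there is a letter $b\notin\{a,\bar a\}$, the same observation applied to $b$ gives $\bar a\in U$. Otherwise $\sdim V=0|2$, and $\bar a\in U$ by Lemma~\ref{lem:X}(3). Thus $U=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose the letters so that $\{a,\bar a\}$ is a pair. Then $V'$ is spanned by the remaining letters. Extending endomorphisms by zero, we view $\osp(V')$ as a subalgebra of $\osp(V)$ which kills $a$ and $\bar a$.

For $2\leq j\leq2d$ let $\pi_j$ be the composite of flips $\sigma$ which moves the second tensor factor of $V^{\otimes2d}$ to position $j$. For $F\in I_d(V)$ put
\[
F_j(z)=F\bigl(\pi_j(a\otimes\bar a\otimes z)\bigr),\qquad z\in(V')^{\otimes(2d-2)}.
\]
The map $\pi_j$ is equivariant, and $a\otimes\bar a$ is even and killed by $\osp(V')$. Hence $F_j\in I_{d-1}(V')$. It suffices to prove that the linear map $F\mapsto(F_2,\dots,F_{2d})$ is injective.

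So assume that all $F_j$ vanish. By Lemma~\ref{lem:first} we only need to show that $F(w)=0$ for each word $w$ starting with $a$. We use induction on the number $k$ of occurrences of $a$ in $w$. By Lemma~\ref{lem:balanced} we may assume that $w$ is balanced.

If $k=1$, then $w=\pm\pi_j(a\otimes\bar a\otimes z)$ for some $j$ and some word $z$ in the letters of $V'$. Hence $F(w)=\pm F_j(z)=0$.

Let $k\geq2$. The pair $\{a,\bar a\}$ fills at least four of the $2d$ positions of $w$, and any other pair which occurs fills at least two. So at most $d-1<m+n$ pairs occur, and we can choose a pair $\{b,\bar b\}$ which does not. Let $u$ be obtained from $w$ by changing the last $a$ into $b$. By Lemma~\ref{lem:X}(1),
\begin{equation}\label{eq:key}
X_{a,b}\,u=\pm w+\sum_{i=1}^{k}\pm u_i,
\end{equation}
where $u_i$ is obtained from $u$ by changing the $i$-th $\bar a$ into $\bar b$. Each $u_i$ still starts with $a$ and contains $a$ only $k-1$ times, so $F(u_i)=0$ by induction. Applying $F$ to \eqref{eq:key} gives $F(w)=0$.
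\end{proof}

\begin{example}
We omit tensor signs. For $w=a\bar aa\bar a$ we have $u=a\bar ab\bar a$, and \eqref{eq:key} gives
\[
F(a\bar aa\bar a)=\pm F(a\bar bb\bar a)\pm F(a\bar ab\bar b)=\pm F_4(\bar bb)\pm F_2(b\bar b).
\]
\end{example}

\section{The Isomorphism Theorem}

The two alternatives in Theorem~\ref{thm:A} combine into the single condition
\begin{equation}\label{eq:range}
d\leq m+n\qquad\text{and}\qquad\sdim V\neq2d|0 .
\end{equation}
Indeed, the second requirement is automatic unless $\sdim V=2m|0$, and in that case \eqref{eq:range} says $d<m$.

\begin{proposition}\label{prop:bound}
If $d=0$ or \eqref{eq:range} holds, then $\dim I_d(V)\leq(2d-1)!!$.
\end{proposition}

\begin{proof}
We use induction on $d$, starting from $I_0(V)=\mC$. Let $d\geq1$. Then $\sdim V\neq2|0$, since otherwise $d\leq m+n=1$ would give $\sdim V=2d|0$. Choose a pair, taking an even one if there is one, and let $V'$ be its orthogonal complement.

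If $d\geq2$, then $V'$ and $d-1$ again satisfy \eqref{eq:range}. For $V'$ has $m+n-1\geq d-1$ pairs. And if $\sdim V'=2(d-1)|0$, then $V$ has an even pair, so the chosen pair was even and $\sdim V=2d|0$, which is excluded. Hence for all $d\geq1$, Theorem~\ref{thm:B} and the induction hypothesis give
\[
\dim I_d(V)\leq(2d-1)\dim I_{d-1}(V')\leq(2d-1)!!.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Define $\beta:V^{\otimes d}\otimes V^{\otimes d}\to\mC$ by
\[
\beta(v_1\otimes\dots\otimes v_d\otimes w_d\otimes\dots\otimes w_1)=\langle v_1,w_1\rangle\cdots\langle v_d,w_d\rangle .
\]
This pairing is non-degenerate. It is invariant, being a composite of maps $\id\otimes\ev\otimes\id$. For $f\in\End_{\osp(V)}(V^{\otimes d})$ set $F_f(x\otimes y)=\beta(fx\otimes y)$. For homogeneous $f$ and $X$ we have
\[
F_f\bigl(X(x\otimes y)\bigr)=(-1)^{|f||X|}\beta\bigl(X(fx\otimes y)\bigr)=0 .
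\]
So $f\mapsto F_f$ embeds $\End_{\osp(V)}(V^{\otimes d})$ into $I_d(V)$. By Proposition~\ref{prop:bound},
\[
\dim\End_{\osp(V)}(V^{\otimes d})\leq(2d-1)!!=\dim\Br_d(\delta).
\]
Since $\Psi$ is injective by Proposition~\ref{prop:inj}, it is an isomorphism.
\end{proof}

\begin{remark}
The theorem shows that there are no nonzero odd endomorphisms. So it remains true if endomorphisms are required to commute with $\osp(V)$ without signs: for odd maps the two conventions are exchanged by composing with the parity operator $x\mapsto(-1)^{|x|}x$.
\end{remark}

\begin{remark}
The second requirement in \eqref{eq:range} is needed for $d\geq1$. If $\sdim V=2d|0$, the determinant lies in $I_d(V)$ and changes sign under a reflection, whereas the forms coming from Brauer diagrams do not. The induction above detects this case. It ends at $\sdim V=2|0$, where $a$ does not generate $V$ and Lemma~\ref{lem:first} fails.
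\end{remark}

\begin{remark}
Let $p+q=2d$ and assume \eqref{eq:range}. The pairing on $V^{\otimes q}$ embeds $\Hom_{\osp(V)}(V^{\otimes p},V^{\otimes q})$ into $I_d(V)$. The labelling argument of Proposition~\ref{prop:inj} applies equally to diagrams with $p$ bottom and $q$ top vertices. These $(2d-1)!!$ diagrams therefore give a basis of the homomorphism space. This is the extension to the Brauer category indicated at the end of \cite{ES}.
\end{remark}

\end{document}
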